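\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\def\fpd#1#2{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{An elementary proof of the variationality and stability criteria for a class of controlled Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criteria of Farr\'e Puiggal\'i and Mestdag for the variationality and the stability of a class of controlled mechanical systems with two degrees of freedom. A change of coordinates removes the velocities from the forces. The system is then variational exactly when some non-trivial linear combination of the two new forces is constant. The controlled Lagrangian and the Lyapunov function can be read off from this relation. Neither Douglas' classification nor any existence theorem for Lagrangians is needed.
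\end{abstract}

\section{Introduction}

An underactuated mechanical system can sometimes be stabilized by a feedback that turns its equations of motion into the Euler--Lagrange equations of a second Lagrangian. The energy of that Lagrangian is then a candidate for a Lyapunov function. This is the method of controlled Lagrangians of Bloch, Leonard and Marsden \cite{BLM}, in which the form of the second Lagrangian is prescribed beforehand. If no form is prescribed, one arrives at the inverse problem of the calculus of variations. Douglas \cite{Douglas} treated this problem for two degrees of freedom through a long classification, which was later recast in geometric terms \cite{CSMBP,STP}.

Farr\'e Puiggal\'i and Mestdag \cite{FM} brought the two subjects together for mechanical Lagrangians
\begin{equation}\label{mech}
\mathcal L=\tfrac12\left(a_{11}\dot x^2+2a_{12}(y)\dot x\dot y+a_{22}(y)\dot y^2\right)-\mathcal V(y),
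\end{equation}
with $a_{11}$ constant and with a control force $u$ acting on $x$. A feedback $u=M(y)\dot y^2+N(y)$ leads to equations of the form
\begin{equation}\label{sys}
\ddot x=T(y)\dot y^2+U(y),\qquad \ddot y=R(y)\dot y^2+S(y).
\end{equation}
Their main result has three parts: a necessary and sufficient condition for (\ref{sys}) to be variational, the existence of a positive-definite multiplier, and a stability criterion. These are Propositions 4.1, 4.2 and 5.1 in the arXiv version of \cite{FM}, and we give them the same numbers below.

The proof in \cite{FM} locates the system in Douglas' classification, by means of the Jacobi endomorphism, its covariant derivatives and its Haantjes tensor. It then invokes Douglas' theorems that Case IIIb is never variational and that Cases I, IIa1 and IIb1$'$ always are. We know of no other proof. The later paper \cite{FB} also applies the Helmholtz conditions to stabilization, but it derives matching conditions for a kinetic energy of prescribed type.

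Our proof starts from the observation that every system (\ref{sys}), variational or not, can be written as $\ddot w=F(z)$, $\ddot z=G(z)$. The Hessian of any Lagrangian for these equations is constant along solutions, and this forces a relation $kF+lG=\mathrm{const}$. Conversely, such a relation lets us write down a Lagrangian. The condition of \cite{FM} turns out to be the vanishing of the Wronskian of $F'$ and $G'$.

Several ingredients are known. The coordinate $z$ is the classical one for the scalar equation $\ddot y=R\dot y^2+S$ (see e.g.\ \cite{Sabatini}), and the resulting one-dimensional Lagrangian is the one in \cite{MMC}. The link between Case IIa1 and separation of the equations is the subject of \cite{CPST}. In that case, $dw$ and $dz$ can be chosen as multiples of the eigenforms used in \cite{FM}, and our Lagrangian is the one found there. The simplification comes from introducing the coordinates first, before anything is known about variationality.

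Sections \ref{secinv} to \ref{secstab} contain the complete proof, whose core is Lemma \ref{helm} and Proposition \ref{crit}. The remaining sections are complements. In Section \ref{secgen} we remove the classification from the one further place where \cite{FM} relies on it, a statement on arbitrary feedback $u(y,\dot y)$. In Section \ref{secex} we recover the stabilizing controls of \cite{BLM,FM} from a single formula.

\section{The inverse problem}\label{secinv}

All functions are smooth, and repeated indices are summed. To a system $\ddot q^i=f^i(t,q,\dot q)$ we associate the derivative along its solutions,
\[
\Gamma=\fpd{}{t}+\dot q^i\fpd{}{q^i}+f^i\fpd{}{\dot q^i}.
\]
For a function $L(t,q,\dot q)$ on an open set, put $p_i=\partial L/\partial\dot q^i$ and $g_{ij}=\partial p_i/\partial \dot q^j$. We call $L$ a \emph{Lagrangian for the system} if the symmetric matrix $(g_{ij})$, its \emph{multiplier}, is non-singular and
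\begin{equation}\label{EL}
\Gamma(p_i)=\fpd{L}{q^i}.
\end{equation}
Equation (\ref{EL}) is equivalent to the identity $dp_i/dt-\partial L/\partial q^i=g_{ij}(\ddot q^j-f^j)$, which is the definition in \cite{FM}. It says that the solutions of the system are the extremals of $L$, and so it does not depend on the choice of the coordinates $q^i$.

We need two of the classical Helmholtz conditions, in a special case where they are quickly derived.

\begin{lemma}\label{helm}
Let $L$ be a Lagrangian for a system $\ddot q^i=f^i(q)$. Then $\Gamma(g_{ij})=0$, and $g_{ik}\,\partial f^k/\partial q^j$ is symmetric in $i$ and $j$.
\end{lemma}

\begin{proof}
Put $p_{ij}=\partial p_i/\partial q^j$. Differentiating (\ref{EL}) with respect to $\dot q^j$ and to $q^j$ gives
\[
\Gamma(g_{ij})=p_{ji}-p_{ij},\qquad
g_{ik}\fpd{f^k}{q^j}=\frac{\partial^2L}{\partial q^i\partial q^j}-\Gamma(p_{ij}).
\]
In the first equation the left side is symmetric and the right side is skew, so both vanish. Hence $p_{ij}$ is symmetric, and so is the right side of the second equation.
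\end{proof}

\section{A normal form}\label{secnf}

Let $R,S,T,U$ be defined on an open interval $I$, and let a prime denote $d/dy$. We say that (\ref{sys}) is \emph{variational at $y_0$} if it has a Lagrangian near some point $(t,x,y_0,\dot x,\dot y)$, and \emph{variational} if this holds for every $y_0\in I$. This is a weak requirement, since the Lagrangian may be local and may depend on all five variables. The Lagrangians that we construct in Section \ref{secvar} will be autonomous, and defined for all $y\in I$, all $x$ and all velocities. The results therefore hold for the global notion of variationality too.

Choose functions $\mu>0$, $z$ and $h$ on $I$ with
\begin{equation}\label{coord}
\mu'=-R\mu,\qquad z'=\mu,\qquad h''+Rh'=T,
\end{equation}
and put $w=x-h(y)$. Since $z'>0$, the pair $(w,z)$ is a coordinate system on $\R\times I$. Along solutions of (\ref{sys}),
\[
\ddot w=(T-Rh'-h'')\dot y^2+U-h'S,\qquad \ddot z=(\mu'+R\mu)\dot y^2+\mu S.
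\]
The quadratic terms vanish by (\ref{coord}), and the system becomes
\begin{equation}\label{nf}
\ddot w=F,\qquad \ddot z=G,\qquad\mbox{where}\quad F=U-h'S,\quad G=\mu S.
\end{equation}
We regard $F$ and $G$ as functions of either $y$ or $z$. For any constant $\lambda$, the function $h-\lambda z$ is another admissible choice of $h$, and it replaces $F$ by $F+\lambda G$.

\begin{prop}\label{crit}
The system (\ref{sys}) is variational at $y_0$ if and only if there are constants $(k,l)\neq(0,0)$ such that $kF+lG$ is constant near $y_0$.
\end{prop}

\begin{proof}
Let $L$ be a Lagrangian, written in the coordinates $(q^1,q^2)=(w,z)$. The forces do not depend on $w$, so the symmetry in Lemma \ref{helm} reads
\[
g_{11}F'+g_{12}G'=0.
\]
The domain of $L$ is open, so it contains a point with $y=y_0$ and $\dot y\neq0$. Along the solution through this point, $y$ sweeps out a neighborhood of $y_0$. By the lemma, $g_{11}$ and $g_{12}$ keep constant values $k$ and $l$ along it, and these are not both zero because $(g_{ij})$ is non-singular. Thus $kF'+lG'=0$ near $y_0$.

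Conversely, let $kF+lG$ be constant on an interval. If $k\neq0$, we may change $h$ so that $F$ is a constant $c$, and take
\begin{equation}\label{L1}
L=\tfrac12(\dot w^2+\dot z^2)+cw+\int G\,dz.
\end{equation}
If $k=0$, then $G$ is a constant $c$, and we take
\begin{equation}\label{L2}
L=\dot w\dot z+cw+\int F\,dz.
\end{equation}
In each case the multiplier is non-singular and the Euler--Lagrange equations are (\ref{nf}).
\end{proof}

\section{Criteria for variationality}\label{secvar}

It remains to express Proposition \ref{crit} in the terms used in \cite{FM}. Put
\[
\Phi^1_2=ST-U',\qquad \Phi^2_2=RS-S',\qquad \nu=\Phi^1_2/\Phi^2_2\quad(\mbox{where }\Phi^2_2\neq0),
\]
and
\begin{align*}
W={}&2T(S')^2+S^2(TR'-RT')-2RS'U'+U'S''-S'U''\\
&+S\left[S'T'+R^2U'-R'U'-TS''+R(U''-TS')\right].
\end{align*}
The functions $\Phi^i_2$ are components of the Jacobi endomorphism, but here they serve only as abbreviations. From (\ref{coord}) and (\ref{nf}),
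\begin{equation}\label{der}
F'=h'\Phi^2_2-\Phi^1_2,\qquad G'=-\mu\Phi^2_2.
\end{equation}
A second differentiation gives
\[
F''=(T-Rh')\Phi^2_2+h'(\Phi^2_2)'-(\Phi^1_2)',\qquad G''=\mu\left(R\Phi^2_2-(\Phi^2_2)'\right).
\]
In the Wronskian of $F'$ and $G'$ the terms in $h'$ cancel, and we obtain
\begin{align}
\mu^{-1}(F'G''-F''G')&=\Phi^1_2(\Phi^2_2)'-\Phi^2_2\left((\Phi^1_2)'+R\Phi^1_2-T\Phi^2_2\right)\nonumber\\
&=(ST-U')(R'S+RS'-S'')\nonumber\\
&\qquad-(RS-S')(2S'T+ST'-U''-RU')\;=\;W.\label{wr}
\end{align}

\begin{prop}\label{pvar}
If the system (\ref{sys}) is variational, then $W=0$. The converse holds if there is no point at which $\Phi^1_2$ and $\Phi^2_2$ both vanish to infinite order. Moreover:
\begin{enumerate}
\item If $\Phi^2_2$ vanishes identically, the system is variational.
\item If $\Phi^2_2$ has no zeros, then
\[
\mbox{the system is variational}\iff \nu'=T-R\nu\iff (U-\nu S)'=0.
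\]
\end{enumerate}
\end{prop}

\begin{proof}
If the system is variational, then $F'$ and $G'$ are linearly dependent near each point by Proposition \ref{crit}, and $W=0$ by (\ref{wr}).

For the converse, fix $y_0\in I$. By the hypothesis and (\ref{der}), we can write $(F',G')=(y-y_0)^n(A,B)$ with $n\geq0$ and with $A(y_0),B(y_0)$ not both zero. By (\ref{wr}), $AB'-A'B=0$, so one of $A/B$ and $B/A$ is constant near $y_0$. This gives a relation $kF'+lG'=0$ near $y_0$, and Proposition \ref{crit} applies. Since $(F',G')$ vanishes on no interval, the ratio $(k:l)$ is unique, and therefore one relation holds on all of $I$.

(i) By (\ref{der}), $G$ is constant, and (\ref{L2}) is a Lagrangian.

(ii) Now $G'$ has no zeros, so the system is variational if and only if $F'/G'$ is constant. By (\ref{der}) and (\ref{coord}),
\[
\frac{F'}{G'}=\frac{\nu-h'}{\mu},\qquad \left(\frac{F'}{G'}\right)'=\frac{\nu'+R\nu-T}{\mu},
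\]
which proves the first equivalence. Substituting $U'=ST-\nu\Phi^2_2$ and $S'=RS-\Phi^2_2$, we get
\[
(U-\nu S)'=S\,(T-R\nu-\nu').
\]
The function $S$ vanishes on no interval, because $RS-S'\neq0$. The second equivalence follows by continuity.
\end{proof}

In \cite{FM} the equivalence of variationality with $W=0$ is stated without a proviso. The proof there places the system in a single case of Douglas' classification, and so presupposes that the pair $(\Phi^1_2,\Phi^2_2)$ vanishes either identically or nowhere. Proposition \ref{pvar} covers both situations, and it also covers all real-analytic systems.

For smooth systems some proviso is necessary, as a variant of Peano's example on Wronskians \cite{Peano} shows. Let $R=T=0$, let $U(y)=e^{-1/y}$ for $y>0$ and $U(y)=0$ for $y\leq0$, and let $S(y)=U(-y)$. Then $W=0$. But we may take $F=U$ and $G=S$, and no non-trivial combination of these is constant near $0$. By Proposition \ref{crit}, which needs no proviso, the system is not variational at $0$.

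\begin{prop}\label{posg}
If (\ref{sys}) is variational and $\Phi^2_2$ has no zeros, then it has a Lagrangian whose multiplier is positive-definite, depends only on $y$, and has $g_{11}=1$ in the coordinates $(x,y)$.
\end{prop}

\begin{proof}
By Proposition \ref{pvar}(ii), we may take $h'=\nu$ in (\ref{coord}), and then $F=U-\nu S$ is a constant $c$. In the original coordinates, (\ref{L1}) is
\begin{equation}\label{Lxy}
L=\tfrac12(\dot x-\nu\dot y)^2+\tfrac12\mu^2\dot y^2+c\,(x-h(y))-V(y),\qquad V'=-\mu^2S.
\end{equation}
Its multiplier has the stated properties.
\end{proof}

\section{Stability of the relative equilibrium}\label{secstab}

Since $x$ does not occur on the right of (\ref{sys}), the variables $(y,\dot x,\dot y)$ obey a reduced first-order system. If $0\in I$ and $U(0)=S(0)=0$, the origin is an equilibrium of that system.

\begin{prop}\label{stab}
Let (\ref{sys}) be variational, with $U(0)=S(0)=0$ and $S'(0)<0$. Then $(y,\dot x,\dot y)=(0,0,0)$ is Lyapunov stable for the reduced system.
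\end{prop}

\begin{proof}
We have $\Phi^2_2(0)=-S'(0)>0$, so after shrinking $I$ we may use (\ref{Lxy}), with $c=U(0)-\nu(0)S(0)=0$ and $V(0)=0$. The energy
\[
E=\tfrac12(\dot x-\nu\dot y)^2+\tfrac12\mu^2\dot y^2-\int_0^y\mu^2S\,d\bar y
\]
is a first integral of the reduced system. Since $yS(y)<0$ for small $y\neq0$, it has a strict local minimum at the origin. Stability follows from Lyapunov's theorem.
\end{proof}

This completes the proof of the main result of \cite{FM}. The hypothesis $\Phi^2_2\neq0$, which is included in the stability criterion there, holds automatically near the equilibrium.

\section{Arbitrary feedback}\label{secgen}

On the way to their main result, the authors of \cite{FM} apply the classification to the more general systems
\begin{equation}\label{gen}
\ddot x=f^1(y,v),\qquad \ddot y=f^2(y,v),\qquad v=\dot y.
\end{equation}
We did not need that step, but it also has a direct proof. In this section we work locally, and the subscripts $y$ and $v$ denote partial derivatives. Put
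\[
\Gamma^i_j=-\frac12\fpd{f^i}{\dot q^j},\qquad \Phi^i_j=-\fpd{f^i}{q^j}-\Gamma^k_j\Gamma^i_k-\Gamma(\Gamma^i_j).
\]
For (\ref{gen}) we have $\Gamma^i_1=\Phi^i_1=0$, and for (\ref{sys}) the $\Phi^i_2$ are those of Section \ref{secvar}. We use the general form of Lemma \ref{helm} \cite{Douglas,Sarlet}: the multiplier of any Lagrangian satisfies
\begin{equation}\label{H}
\Gamma(g_{ij})=g_{ik}\Gamma^k_j+g_{jk}\Gamma^k_i,\qquad g_{ik}\Phi^k_j=g_{jk}\Phi^k_i.
\end{equation}
The expression written in \cite{FM} as $(\nabla\Phi)^1_2\Phi^2_2-(\nabla\Phi)^2_2\Phi^1_2$ is
\[
\Delta=\Phi^2_2\left(\Gamma(\Phi^1_2)+\Gamma^1_2\Phi^2_2\right)-\Phi^1_2\left(\Gamma(\Phi^2_2)+\Gamma^2_2\Phi^2_2\right).
\]
The next statement is \cite[Proposition 3.2]{FM}, with the vanishing of the Haantjes tensor separated into the two cases considered there.

\begin{prop}
Wherever (\ref{gen}) has a Lagrangian, $\Delta=0$. Conversely, a Lagrangian exists near each point of an open set on which either
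\begin{enumerate}
\item $\Phi^2_2=0$, or
\item $\Phi^2_2\neq0$, $\Delta=0$, and $\nu=\Phi^1_2/\Phi^2_2$ does not depend on $v$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{H}), $\Gamma(g_{11})=0$, $\Gamma(g_{12})=g_{11}\Gamma^1_2+g_{12}\Gamma^2_2$ and $g_{11}\Phi^1_2+g_{12}\Phi^2_2=0$. Applying $\Gamma$ to the last relation gives a second linear equation for the non-zero vector $(g_{11},g_{12})$. The determinant of the two equations is $-\Delta$, so $\Delta=0$.

For the converse, write $\mathcal E(K)=\Gamma(K_v)-K_y$ for $K=K(t,y,v)$. We claim that $\mathcal E(K)=B$ has a local solution with $K_{vv}\neq0$ for any given $B(t,y,v)$. (For $B=0$ this goes back to Darboux \cite{Darboux}.) The $v$-derivative of the equation is $\Gamma(K_{vv})+f^2_vK_{vv}=B_v$. This is a linear equation for $K_{vv}$ along the flow of $\Gamma$, and we solve it with initial value $1$ at $t=t_0$. After two integrations in $v$, the difference $\mathcal E(K)-B$ depends only on $(t,y)$. Adding a suitable function of $(t,y)$ to $K$ removes it, which proves the claim.

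(i) Choose functions $m\neq0$, $P$, $Q$ and $K$ of $(t,y,v)$ with
\[
\Gamma(m)=\Gamma^2_2m,\qquad P_v=m,\qquad Q=\Gamma(P),\qquad \mathcal E(K)=-mf^1,
\]
and put $L=\dot xP+xQ+K$. The multiplier has determinant $-m^2$, and the first equation in (\ref{EL}) is $\Gamma(P)=Q$. The second is
\[
mf^1+\mathcal E(K)+\dot x\left(\Gamma(m)+Q_v-P_y\right)+x\left(\Gamma(Q_v)-Q_y\right)=0.
\]
It holds because $Q_v=\Gamma(m)+P_y+f^2_vm=P_y-\Gamma(m)$ and $Q_y=\Gamma(P_y)+f^2_ym$, so that
\[
\Gamma(Q_v)-Q_y=-\Gamma(\Gamma(m))-f^2_ym=m\Phi^2_2=0.
\]

(ii) Dividing $\Delta=0$ by $(\Phi^2_2)^2$ gives $\Gamma^1_2-\nu\Gamma^2_2=-\nu'v$. This says that $c=f^1-\nu f^2-\nu'v^2$ has $c_v=0$. Inserting the same relation in the definition of $\Phi^i_2$, we find
\[
0=\Phi^1_2-\nu\Phi^2_2=-f^1_y+\nu f^2_y+\Gamma(\nu'v)=-c_y.
\]
So $c$ is constant, and $w=x-\int\nu\,dy$ satisfies $\ddot w=c$. We take $L=\frac12\dot w^2+cw+K$ with $\mathcal E(K)=0$ and $K_{vv}\neq0$.
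\end{proof}

\section{Examples}\label{secex}

The normal form produces controls without any differential equation having to be solved. For (\ref{mech}), with $(a_{ij})$ non-singular, the equations of motion are
\[
a_{11}\ddot x+a_{12}\ddot y+a_{12}'\dot y^2=u,\qquad a_{12}\ddot x+a_{22}\ddot y+\tfrac12a_{22}'\dot y^2+\mathcal V'=0.
\]
Take any function $\nu(y)$ for which $D=a_{22}+\nu a_{12}$ does not vanish, and require $\dot x-\nu\dot y$ to be conserved. This is an input-output linearization of the kind used for virtual holonomic constraints \cite{MMC}. The second equation determines $R$ and $S$, and the first determines the control:
\begin{gather*}
R=-\frac{a_{22}'+2a_{12}\nu'}{2D},\qquad S=-\frac{\mathcal V'}{D},\\
u=(a_{11}\nu+a_{12})(R\dot y^2+S)+(a_{11}\nu'+a_{12}')\dot y^2.
\end{gather*}
The closed loop has $T=\nu'+R\nu$ and $U=\nu S$. It is variational, since $h'=\nu$ gives $F=0$. If $\mathcal V'(0)=0$ and $\mathcal V''(0)<0$, then $S'(0)=-\mathcal V''(0)/D(0)$, and Proposition \ref{stab} gives stability whenever $D(0)<0$.

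\medskip\noindent
{\bf The inverted pendulum on a cart.} Here $a_{11}=\gamma$, $a_{12}=\beta\cos y$, $a_{22}=\alpha$ and $\mathcal V=-\delta\cos y$, with $\alpha,\beta,\gamma>0$, $\alpha\gamma>\beta^2$ and $\delta<0$. The choices
\[
\nu=-\frac{\beta(1+\kappa)\cos y}{\gamma}\qquad\mbox{and}\qquad \nu=-\frac{(\beta\delta+\alpha d)\cos y}{\gamma\delta+\beta d\cos^2y},
\]
with constants $\kappa$ and $d$, give the controls of \cite{BLM} and of \cite{FM}, respectively. The inequality $D(0)<0$ becomes $\kappa>(\alpha\gamma-\beta^2)/\beta^2$ for the first and $d>-\gamma\delta/\beta$ for the second. These are the stability conditions found in those papers.

\medskip\noindent
{\bf The inertia wheel pendulum.} Here $a_{11}=a_{12}=b$, $a_{22}=a$ and $\mathcal V=m(1+\cos y)$, with $a>b>0$ and $m>0$. A constant $\nu$ gives $u=d_1\sin y$ with $d_1=mb(1+\nu)/D$. Since $d_1-m=m(b-a)/D$, the inequality $D<0$ is the condition $d_1>m$ of \cite{FM}.

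\section{Conclusions}

For the systems (\ref{sys}), the inverse problem reduces to the linear dependence of the three functions $1$, $F$ and $G$. Douglas' existence theorems are replaced by the explicit Lagrangians (\ref{L1}) and (\ref{L2}), and his non-existence theorem by the constancy of the multiplier along one solution. The asymptotic stabilization in \cite{FM} starts from the Lagrangian (\ref{Lxy}), so it too is now independent of the classification.

The substitution (\ref{coord}) applies equally to several cyclic variables, with one function $h$ for each. It may therefore be a useful starting point for higher-dimensional systems with one unactuated degree of freedom.

\begin{thebibliography}{99}

\bibitem{BLM} A.M.\ Bloch, N.E.\ Leonard and J.E.\ Marsden, Controlled Lagrangians and the stabilization of mechanical systems I: The first matching theorem, \emph{IEEE Trans.\ Automat.\ Control} 45 (2000), 2253--2270.

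\bibitem{CPST} M.\ Crampin, G.E.\ Prince, W.\ Sarlet and G.\ Thompson, The inverse problem of the calculus of variations: separable systems, \emph{Acta Appl.\ Math.} 57 (1999), 239--254.

\bibitem{CSMBP} M.\ Crampin, W.\ Sarlet, E.\ Mart\'inez, G.B.\ Byrnes and G.E.\ Prince, Towards a geometrical understanding of Douglas's solution of the inverse problem of the calculus of variations, \emph{Inverse Problems} 10 (1994), 245--260.

\bibitem{Darboux} G.\ Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, vol.\ III, Gauthier-Villars, Paris, 1894.

\bibitem{Douglas} J.\ Douglas, Solution of the inverse problem of the calculus of variations, \emph{Trans.\ Amer.\ Math.\ Soc.} 50 (1941), 71--128.

\bibitem{FB} M.\ Farr\'e Puiggal\'i and A.M.\ Bloch, An extension to the theory of controlled Lagrangians using the Helmholtz conditions, arXiv:1711.06944.

\bibitem{FM} M.\ Farr\'e Puiggal\'i and T.\ Mestdag, The inverse problem of the calculus of variations and the stabilization of controlled Lagrangian systems, arXiv:1602.01673.

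\bibitem{MMC} A.\ Mohammadi, M.\ Maggiore and L.\ Consolini, On the Lagrangian structure of reduced dynamics under virtual holonomic constraints, arXiv:1705.04428.

\bibitem{Peano} G.\ Peano, Sur le d\'eterminant wronskien, \emph{Mathesis} 9 (1889), 75--76.

\bibitem{Sabatini} M.\ Sabatini, On the period function of $x''+f(x)x'^2+g(x)=0$, \emph{J.\ Differential Equations} 196 (2004), 151--168.

\bibitem{Sarlet} W.\ Sarlet, The Helmholtz conditions revisited. A new approach to the inverse problem of Lagrangian dynamics, \emph{J.\ Phys.\ A} 15 (1982), 1503--1517.

\bibitem{STP} W.\ Sarlet, G.\ Thompson and G.E.\ Prince, The inverse problem of the calculus of variations: the use of geometrical calculus in Douglas's analysis, \emph{Trans.\ Amer.\ Math.\ Soc.} 354 (2002), 2897--2919.

\end{thebibliography}

\end{document}
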